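# The # product is a Hadamard product of two concatenations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval, Novelli and Thibon proved that gluing words along a common letter defines a product # on eight classical combinatorial Hopf algebras, and that on binary trees it is the product of Aval and Viennot. Their proof treats the algebras one at a time. We derive the whole theorem from one identity, which expresses # through concatenation and the coefficientwise product. We also give short proofs of their interval and freeness theorems.

## 1. The theorem

Let $K$ be a field and $A=\{1,2,\dots\}$. Identify a homogeneous series $f=\sum_{w\in A^n}f(w)\,w$ with its coefficient function $A^n\to K$, and call $n\ge1$ its *length*. Write $w[i,j]=w_i\cdots w_j$.

For letters $a,b$ and words $u,v$, put $ua\,\#\,bv=uav$ if $a=b$, and $0$ otherwise. Extended bilinearly, this is an associative product with unit $e=\sum_{a\in A}a$. If $f,g$ have lengths $k,l$ and $n=k+l-1$, then

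$$(f\#g)(w)=f(w[1,k])\;g(w[k,n])\qquad(w\in A^n).\tag{1}$$

Juxtaposition and powers always refer to ordinary concatenation. Thus $e^m$ is the sum of all words of length $m$.

A *statistic* is a map $\varphi$ on nonempty words that takes finitely many values on each $A^n$. Its fibres in $A^n$ are its *classes*. Let $B_s$ be the sum of the words in the class $s$, and let $H_\varphi$ be the span of all the $B_s$. A homogeneous series lies in $H_\varphi$ exactly when its coefficients are constant on classes.

The eight algebras, without their constant terms, are the following spaces $H_\varphi$ under concatenation [DHT, GKL, HNT, NT1, NT2].

| Algebra | $\varphi(w)$ |
|---|---|
| **Sym** | the descent set $\{i: w_i>w_{i+1}\}$ |
| $\mathfrak{TC}$ | the sequence of signs of $w_i-w_{i+1}$ |
| **FQSym** | $\operatorname{std}(w)$, the permutation with the same inversions as $w$ |
| **WQSym** | $\operatorname{pack}(w)$, obtained by renaming the distinct letters $1,2,\dots$ in increasing order |
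| **PBT** | the binary tree obtained by cutting $w$ at the last occurrence of its maximum and recursing on the pieces |
| $\mathfrak{TD}$ | the plane tree obtained by cutting $w$ at all occurrences of its maximum and recursing on the pieces |
| **FSym** | the Robinson–Schensted recording tableau $Q(w)$ |
| **PQSym** | the parkization $\operatorname{park}(w)$, recalled in §3 |

**Main Theorem** (Aval–Novelli–Thibon [ANT]).

(a) *Each of the eight algebras is stable under #. Moreover, if the classes $s,t$ have lengths $k,l$, then*

$$B_s\#B_t=\sum_r B_r,\tag{2}$$

*summed over the classes $r$ of length $n=k+l-1$ whose words $w$ satisfy $w[1,k]\in s$ and $w[k,n]\in t$.*

(b) *On* **PBT**, *the product # is the product of Aval and Viennot* [AV].

### Previous work

Aval and Viennot [AV] defined their product using Catalan alternative tableaux, and Chapoton [Ch] interpreted it through modules over Tamari lattices.

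The only proof of the Main Theorem that I know is in [ANT]. It writes $u\#v=d_k(uv)$, where $d_k$ merges equal letters in positions $k$ and $k+1$. It then computes $d_k$ separately on **FQSym**, **PBT**, **WQSym**, $\mathfrak{TD}$ and $\mathfrak{TC}$.

These operators preserve neither **FSym** nor **PQSym**. The first is handled by a case analysis of plactic relations inside shuffles. The second is handled by a lemma on parkization, stated without proof. The paper also gives pattern-avoidance arguments for three of the algebras, and notes formula (1) for the bases of **FQSym** and **PQSym**.

### What is new

The new ingredient is identity (3) below. It proves stability for *every* algebra of the form $H_\varphi$ at once, with no operators $d_k$ and no combinatorics of the individual statistics. It also gives (b).

The proof of the Main Theorem is §2. Part (a) uses only the premise that the eight spaces are algebras under concatenation. To show that nothing is hidden in this classical premise, §3 reproves it. Part (b) uses Aval and Viennot's formula for the ordinary product, on which their definition is modelled. No result of [ANT] is used.

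Sections 4 and 5 are not needed for the Main Theorem. They reprove the interval and freeness theorems of [ANT], for permutations and packed words together. They also show that $(\mathbf{PQSym},\#)$ is not a free graded algebra, contrary to a closing remark of [ANT].

## 2. Proof of the Main Theorem

Let $\odot$ be the Hadamard product, $(f\odot g)(w)=f(w)g(w)$. For $f,g$ of lengths $k,l$,

$$\boxed{\,f\#g=(f\,e^{\,l-1})\odot(e^{\,k-1}g).\,}\tag{3}$$

Indeed, a word $w$ of length $n=k+l-1$ has coefficient $f(w[1,k])$ in $fe^{l-1}$ and coefficient $g(w[k,n])$ in $e^{k-1}g$. Their product is (1).

**Proposition 1.** *If $H_\varphi$ is closed under concatenation, then it is closed under #.*

*Proof.* Constant functions are constant on classes, so $e\in H_\varphi$. A pointwise product of functions constant on classes is constant on classes, so $H_\varphi$ is closed under $\odot$. Now apply (3). ∎

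**Proof of (a).** Proposition 1 gives stability. By (1), the series $B_s\#B_t$ is the sum of the words $w$ with $w[1,k]\in s$ and $w[k,n]\in t$. By stability these words form a union of classes, which gives (2). ∎

**The Aval–Viennot product.** In [AV, §3], binary trees $T$ with $n$ nodes are put in bijection with Catalan alternative tableaux $C(T)$. These are certain dotted Ferrers diagrams bounded by a path of $n-1$ steps. The first $m$ steps, together with the cells whose row and column both end on these steps, form a smaller tableau, which we call an *initial part*. The last $m$ steps give a *final part* in the same way.

Let $L_n(T)$ be the set of trees with $n$ nodes whose tableau has $C(T)$ as an initial part. Define $R_n(T)$ likewise with final parts. Let $T,T'$ have $k,l$ nodes. The theorem of [AV, §4] states that their ordinary (Loday–Ronco) product is

$$B_TB_{T'}=\sum_{U\in L_{k+l}(T)\cap R_{k+l}(T')}B_U.\tag{4}$$

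The Aval–Viennot product is defined in [AV, §5] as the same sum with $k+l$ replaced by $k+l-1$. That is, the step separating the two tableaux is omitted. (They use increasing trees rather than decreasing ones. Reversing the order of the values shows that both conventions give the same ordinary product on trees.)

**Proof of (b).** The one-node tree is the unit of both products, so assume $k,l\ge2$ and put $n=k+l-1$. As $V$ runs over the trees with $l-1$ nodes, the $B_V$ sum to $e^{l-1}$, and the sets $R_n(V)$ partition the trees with $n$ nodes. Summing (4) over $V$ gives the first formula below, and the second is symmetric:

$$B_T\,e^{l-1}=\sum_{U\in L_n(T)}B_U,\qquad e^{k-1}B_{T'}=\sum_{U\in R_n(T')}B_U.$$

Classes are disjoint, so (3) gives $B_T\#B_{T'}=\sum_{U\in L_n(T)\cap R_n(T')}B_U$. This is the Aval–Viennot product. ∎

**Remarks.**

1. In [ANT] the product of trees is described by gluing posets. That description follows directly from (1), without (4). We have $B_T(w)=1$ exactly when $\operatorname{std}(w)$, written on the nodes of $T$ in infix order, decreases away from the root. So $B_T\#B_{T'}$ imposes the same condition on the poset obtained by identifying the rightmost node of $T$ with the leftmost node of $T'$.

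2. Proposition 1 also covers algebras not considered in [ANT]. It applies to every subalgebra of **FQSym** spanned by the class sums of a length-preserving equivalence on permutations, for instance the Baxter algebra [Gi].

3. The converse of Proposition 1 holds too, since $fg=f\#e^2\#g$.

## 3. The classical premise

This section reproves the known fact that the eight spaces are closed under concatenation. If $f$ has length $k$, then $(fg)(w)=f(w[1,k])\,g(w[k+1,|w|])$. So it suffices to check that $\varphi(w)$ determines $\varphi(w[i,j])$ for all $i\le j$.

**Descents, signs, std and pack.** Each records either the truth of $w_p>w_q$ or the sign of $w_p-w_q$, either for adjacent positions $p<q$ or for all $p<q$. Such data restrict to factors.

**Trees.** Knowing the plane tree of $w$ is equivalent to knowing the positions of the maximum in every factor. These positions determine the tree by its recursive definition. Conversely, if an interval contains positions cut at the root, then these are the positions of its maximum. Otherwise the interval lies within one subtree, and we recurse. These data restrict to factors. For binary trees, replace "positions" by "last position".

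**Tableaux.** We use two textbook facts [St, Chapter 7 and its Appendix 1], where $P$ is the insertion tableau.

- $Q(w)=P(\operatorname{std}(w)^{-1})$.
- Two permutations have the same $P$ if and only if they are connected by the Knuth moves $acb\leftrightarrow cab$ and $bac\leftrightarrow bca$, with $a<b<c$, on adjacent letters.

Deleting the first or last letter of $w$ deletes the smallest or largest letter of $\operatorname{std}(w)^{-1}$, up to renumbering. Such a deletion turns a Knuth move into a Knuth move or an equality. Hence $Q(w)$ determines $Q(w[i,j])$.

Applying the same deletions to the row word of $Q(w)$ shows that $Q(w[i,j])$ is the renumbered rectification of the entries $i,\dots,j$ of $Q(w)$. So (2) is exactly the tableau rule of [ANT].

**Parkization.** Let $d$ be the least $i$ such that fewer than $i$ letters of $w$ are at most $i$. If $d=|w|+1$, stop. Otherwise decrease every letter greater than $d$ by one, and repeat. The result is $\operatorname{park}(w)$.

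Use the usual parking model, in which car $j$ takes the first free spot $\ge w_j$ on the street $1,2,\dots$. Then $d$ is the first spot left vacant. Indeed, if $c$ is that spot, exactly $c-1$ letters are at most $c$, while for $i<c$ at least $i$ letters are at most $i$.

No car ever visits a vacant spot. Deleting such a spot and renumbering the street therefore does not otherwise change the process. So $\operatorname{park}(w)$ is the result of deleting all vacant spots, and deleting some of them beforehand does not change it.

A spot vacant for $w$ is vacant for every factor of $w$. To see this, let the cars arrive in turn. If the spots occupied in the factor's process are among those occupied in the full process, this remains true after the next car, because that car travels at least as far in the full process.

Thus $\operatorname{park}(w)[i,j]$ arises from $w[i,j]$ by deleting some of its vacant spots. The two words have the same parkization, as required.

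## 4. Products are intervals

Let $X$ be either the set of permutations or the set of packed words. Then $(B_u)_{u\in X}$ is the basis $\mathbf G$ of **FQSym** or the basis $\mathbf M$ of **WQSym**, respectively.

For integer sequences of equal length, write

$$w\preceq z\iff \operatorname{sgn}(w_i-w_j)\le\operatorname{sgn}(z_i-z_j)\ \text{ for all } i<j.$$

This relation depends only on the packings of $w$ and $z$. It is the left weak order on permutations and the pseudo-permutohedron order on packed words. Define the bases $S^u=\sum_{w\preceq u}B_w$ and $E^u=\sum_{w\succeq u}B_w$, with sums over $X$.

Let $u,v\in X$ have lengths $k,l$. Put $n=k+l-1$ and take any integer $N>n$. Translate the two words so that they meet at $0$:

$$(u_1-u_k,\ \dots,\ u_{k-1}-u_k,\ \ 0,\ \ v_2-v_1,\ \dots,\ v_l-v_1).$$

Define three elements of $X$ by multiplying some of these entries by $N$ and then packing:

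- for $u\vee v$, multiply the positive entries on the left and the negative entries on the right;
- for $u\wedge v$, multiply the negative entries on the left and the positive entries on the right;
- for $u\bullet v$, multiply all entries on the right.

These are the operations of [ANT]. For example, $132\vee231=\operatorname{pack}(-1,N,0,1,-N)=25341$.

**Theorem 2** ([ANT, 4.2, 4.3, 5.2–5.4]).

$$B_u\#B_v=\sum_{u\wedge v\,\preceq\, w\,\preceq\, u\vee v}B_w,\qquad S^u\#S^v=S^{u\vee v},\qquad E^u\#E^v=E^{u\wedge v}.$$

*Proof.* As in [ANT], we compare letters through the shared position $k$. Let $z$ be the scaled sequence defining $u\vee v$. We claim that

$$w\preceq z\iff w[1,k]\preceq u\ \text{ and }\ w[k,n]\preceq v.\tag{5}$$

The right side consists of the inequalities of the left side for the pairs $i<j$ with $j\le k$ or $i\ge k$. Assume these, and let $i<k<j$.

If $z_i>0$ or $z_j<0$, the scaling gives $z_i>z_j$, and the inequality for $(i,j)$ is automatic. Otherwise $z_i\le z_k\le z_j$. The pairs $(i,k)$ and $(k,j)$ then give $w_i\le w_k\le w_j$, with strict inequality wherever $z$ has one. This proves (5).

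Negating all sequences gives (5) with $\succeq$ and $\wedge$ in place of $\preceq$ and $\vee$. By (2), these two equivalences are the formulas for $S$ and $E$, and their conjunction is the formula for $B$. ∎

## 5. Freeness

Let $\circ$ be one of $\vee,\wedge,\bullet$. Call $p\in X$ *prime* for $\circ$ if $|p|\ge2$ and $p$ is not of the form $u\circ v$ with $|u|,|v|\ge2$.

By the definition of $\vee$, a word $w\in X$ has the form $u\vee v$ with $|u|=k$ exactly when both of the following hold:

- the values of $w[1,k]$ form an interval ending at $w_k$, together with a possibly empty interval ending at $\max w$;
- $w[1,k]$ and $w[k,|w|]$ share only the value $w_k$.

So the $\vee$-primes are the *non-secable* words of [ANT]. A permutation has the form $u\bullet v$ with $|u|=k$ exactly when its first $k$ values form an interval. So the $\bullet$-prime permutations are the *non-interval* permutations of [ANT]. The next theorem therefore contains [ANT, 4.4, 4.5, 5.5].

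**Theorem 3.** *For each choice of $\circ$, the algebras $(\mathbf{FQSym},\#)$ and $(\mathbf{WQSym},\#)$ are freely generated by the $B_p$ with $p$ prime. They are also freely generated by the $S^p$ with $p$ prime for $\vee$.*

*Proof.* First, $\circ$ is associative. For $\vee$ and $\wedge$ this follows from Theorem 2 and the associativity of #. For $\bullet$, take $N$ large. Both bracketings of $t\bullet u\bullet v$ are the packing of a sequence whose successive differences are those of $t$, then $N$ times those of $u$, then $N^2$ times those of $v$.

Next, after scaling, the comparison between a left entry and a right entry depends only on their signs. Hence

$$\operatorname{pack}\big((u\circ v)[1,\,|u|+j-1]\big)=u\circ\operatorname{pack}(v[1,j]).\tag{6}$$

Fix $n\ge2$ and consider the pairs $(p,v)$ with $p$ prime, $v\in X$ and $|p|+|v|-1=n$. By associativity, every element of $X$ of length $n$ is $p\circ v$ for some such pair.

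For two such pairs $(p,v)$ and $(q,v')$, formula (2) gives the coefficient of $B_{p\circ v}$ in $B_q\#B_{v'}$:

- If $|q|>|p|$, it is $0$, because by (6) the packed prefix of $p\circ v$ of length $|q|$ is not prime.
- If $|q|=|p|$, it is $1$ when $(q,v')=(p,v)$, and $0$ otherwise.

Order the pairs by the length of the prime. The square matrix of these coefficients is then unitriangular, hence invertible. In particular, distinct pairs give distinct words $p\circ v$. So $(p,v)\mapsto p\circ v$ is a bijection, and the products $B_p\#B_v$ form a basis in length $n$.

By induction on $n$, the products $B_{p_1}\#\cdots\#B_{p_r}$ over all sequences of primes form a basis, the empty product being $e$. This is freeness.

For $\circ=\vee$, the same bijection shows that the products $S^p\#S^v=S^{p\vee v}$ form a basis in length $n$, and the same induction applies. ∎

For **Sym** and $\mathfrak{TC}$, formula (2) concatenates the sequences of adjacent comparisons. These algebras are therefore free on two and three generators respectively, as noted in [ANT].

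The concluding section of [ANT] says that all the #-algebras considered there are free. This fails for parking functions. Give a series of length $n$ the degree $n-1$.

**Proposition 4.** *The algebra $(\mathbf{PQSym},\#)$ is not free on any set of homogeneous generators.*

*Proof.* The parkization classes of $11$, $112$, $121$ and $211$ consist of the translates of these words. Hence

$$B_{112}\#B_{211}=\sum_{a\ge1}(a,\,a,\,a+1,\,a,\,a)=B_{11}\#B_{121}\#B_{11}.$$

Suppose the algebra is free on homogeneous generators. After a linear change of the generators of degree one, $B_{11}$ is a generator. Every monomial of the right side then begins with it.

There is no cancellation in a product of two homogeneous elements of a free algebra. So every monomial of $B_{112}$ also begins with $B_{11}$. Thus $B_{112}=B_{11}\#h$ for some $h\in\mathbf{PQSym}$ of length two.

Evaluating at the words $112$ and $113$ gives $h(12)=1$ and $h(13)=0$. This is impossible, since $\operatorname{park}(13)=12$. ∎
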